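\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
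\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\title{Equivariant sheaves beyond fastened chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mason-Brown and Tao classified the equivariant vector bundles on a smooth variety made of an open orbit and an orbit of codimension one, assuming that the variety is `fastened.' We remove this assumption. Filtrations are replaced by lattices stable under finitely many explicit differential operators. We show that filtrations suffice only in the fastened case, and we determine exactly which systems of operators occur. The classification is deduced from a description of all equivariant quasicoherent sheaves around a closed orbit of any codimension, with arbitrary singularities and arbitrary stabilizer.
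\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $G$ be an affine algebraic group over an algebraically closed field $k$ of characteristic zero. Let $X$ be a $G$-variety which is the union of a dense orbit $U=G/H$ and a closed orbit $Z$. The main theorem of Mason-Brown and Tao \cite[Theorem 3.7.2]{MT} identifies the torsion-free equivariant quasicoherent sheaves on $X$ with certain filtered comodules over a filtered Hopf algebra. It has two hypotheses:
\begin{itemize}
\item $X$ is a \emph{smooth simple chain}: it is smooth, and $Z$ has codimension one.
\item $X$ is \emph{fastened}: the stabilizer $G^z$ of a point $z\in Z$ acts on the normal line at $z$ through a surjective character.
\end{itemize}
The second hypothesis fails already for $\ga$ acting on $\BP^1$. It also fails for natural examples in nilpotent cones \cite[Example 6.2.1]{MT}.

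Our main result (Theorem~\ref{thm-main}) treats every smooth simple chain. For each $H$-module $V$ we define a $k\ls t$-vector space $V_C$ of twisted Laurent series. It carries an action of a Levi subgroup $M\subset G^z$ and of explicit operators
\[
t^{r+1}\partial_t+\eta_0,\qquad \eta_1,\ \dots,\ \eta_{\dim H},
\]
where the $\eta_i$ are $\mf h$-valued Laurent polynomials in a root of $t$. We call this package a \emph{boundary datum}. The theorem says that an equivariant vector bundle on $X$ is the same thing as a finite-dimensional $H$-module $V$ together with a $k\ps t$-lattice in $V_C$ which is stable under $M$ and these operators. The fastened case is the case $r=0$. Three further results show that this description is the right size:
\begin{itemize}
\item If $X$ is not fastened, then no description by filtrations on $V$ exists, however many filtrations are allowed (Proposition~\ref{prop-sharp}).
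\item The extensions to $X$ of a rank $n$ equivariant bundle on $U$ depend on at most $(r+1)\binom n2$ parameters, and this bound is attained for all $r$ and $n$ (Theorem~\ref{thm-dim} and Example~\ref{ex-data}).
\item Every boundary datum satisfying the axioms of Definition~\ref{def-datum} comes from a smooth simple chain, even one with $G$ connected and reductive (Theorem~\ref{thm-real}). So we obtain the full list of categories that occur.
\end{itemize}

We also remove the first hypothesis, and the restriction to torsion-free sheaves. Theorem~\ref{thm-glue} applies to any closed orbit $Z$ in any $G$-scheme $X$. It describes $\QCoh^G(X)$ in terms of $\QCoh^G(X\smallsetminus Z)$ and of modules over a Lie algebroid on a slice to $Z$. For two orbits this is a closed-form answer. For finitely many orbits it is applied one orbit at a time.

\subsection{From filtrations to lattices}

Filtrations entered the subject with Klyachko's classification of toric vector bundles \cite{Kl}. Kato \cite{Kato} extended it to group completions. Asok and Parson \cite{AP} announced a version for a class of spherical varieties, in which a filtered Lie algebra $\mf h$ acts on a filtered vector space. In these papers, as in \cite{MT}, a filtration comes from a one-parameter subgroup which contracts a curve onto the boundary. Fastenedness says precisely that such a subgroup exists.

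To do without it, we read the Rees construction infinitesimally. A filtration on $V$ is a lattice in $V\ls t$ which is stable under $t\partial_t$. For $\ga$ acting on $\BP^1$, the generating vector field near the fixed point is $t^2\partial_t$, and the equivariant bundles turn out to be the lattices stable under $t^2\partial_t$. Lattices of this kind are familiar from singularity theory as Brieskorn lattices \cite{HS}. In general we use all the vector fields in $\mf g\otimes\oh$ which are tangent to a slice. They form a Lie algebroid. The group $M$ supplies what the algebroid does not see, because $G^z/M$ is an affine space.

Several ingredients are borrowed. The transverse Lie algebroid is standard in differential geometry \cite{Fe}, and its combination with a group is a Harish-Chandra Lie algebroid in the sense of \cite{BB}. Representations of algebroids of vector fields with conditions along a divisor are studied in \cite{GLP,Bi}. Theorem~\ref{thm-glue} has the shape of Beauville--Laszlo gluing \cite{BL}, with an algebraic slice in place of a formal neighborhood. Its proof adapts the de Rham argument used to compare group cohomology with Lie algebra cohomology \cite{Ho}. In Section~\ref{sec-real} we use the formal curves of Luna and Vust \cite{LV}, and an induction modeled on N\'eron blow-ups of group schemes \cite{WW}.

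\subsection{Applications}

Section~\ref{sec-sing} describes the torsion-free sheaves on chains with arbitrary singularities, whereas \cite[Section 5]{MT} requires weak normality. We work out the two non-fastened boundary orbits exhibited in \cite{MT}. One of them lies in the nilpotent cone of $Sp(4,\mathbb R)$. There the transverse singularity is a tacnode, so weak normality fails as well, and we find a parity constraint on the ranks of equivariant bundles.

\section{Slices}\label{sec-slices}

\subsection{Basic definitions}

Groups are affine algebraic. They need not be connected, even when they are called reductive. Their modules are rational, of any dimension. A $G$-scheme is separated and of finite type over $k$, and a sheaf is quasicoherent.

In this section and the next, $X$ is any $G$-scheme and $Z\subset X$ is a closed orbit, with ideal sheaf $\mc I$. We write $j:U\to X$ for its complement, which need not be an orbit. Fix $z\in Z$ and a Levi subgroup $M\subset G^z$, that is, a reductive complement to the unipotent radical \cite{Mo}. Let $\mf u$ be the Lie algebra of the unipotent radical.

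\begin{defn}
A \emph{slice} at $z$ is an affine $M$-scheme $S=\Spec R$ with an $M$-equivariant map $\iota:S\to X$ such that:
\begin{enumerate}
\item The map $a:G\times S\to X$ given by $a(g,y)=g\iota(y)$ is smooth.
\item $\iota^{-1}(Z)$ is a single reduced point $s$, and $\iota(s)=z$.
\end{enumerate}
We write $\fm\subset R$ for the ideal of $s$, and we put $S^\circ=S\smallsetminus\{s\}$.
\end{defn}

\begin{lem}
A slice exists.
\end{lem}

\begin{proof}
We use the following case of \cite[Theorem 1.1]{AHR}, obtained by applying that theorem to $[X/M]$ and pulling back to $X$. If a reductive group $M$ acts on $X$ and fixes $z$, then there are an affine $M$-scheme $Y$, a fixed point $s\in Y$, and an equivariant \'etale map $Y\to X$ sending $s$ to $z$.

The ideal of $s$ in $\oh(Y)$ surjects onto $T_z^*Z$. Choose an $M$-equivariant splitting, with image spanned by a basis $f_1,\dots,f_q$, and let $S_1\subset Y$ be their zero scheme. The $f_i$ are local coordinates on $Y\times_XZ$ at $s$, so $s$ is an isolated reduced point of $S_1\times_XZ$. The map $G\times Y\to X$ is smooth, and its fiber over $z$ is smooth over $Y\times_XZ$. Hence the $df_i$ are independent on this fiber at $(1,s)$. By the Jacobian criterion, $G\times S_1\to X$ is smooth at $(1,s)$.

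The non-smooth locus has the form $G\times S_2$. The union of $S_2$ and $(S_1\times_XZ)\smallsetminus\{s\}$ is closed, is $M$-stable, and misses $s$. Since $M$ is reductive, some invariant function vanishes on it but not at $s$. Inverting this function gives $S$.
\end{proof}

\subsection{The transverse Lie algebroid}

Fix a slice. The relative tangent sheaf of $a$ is a vector bundle on $G\times S$, equivariant for left translation by $G$. So it equals $\oh_G\otimes L$, where $L$ is the Lie algebra of its invariant sections. Concretely,
\begin{equation}\label{eq-L}
L=\{\theta+\xi\in\Der(R)\oplus(\mf g\otimes R)\ :\ d\iota(\theta)+\xi\cdot\iota=0\}.
\end{equation}
This is a finitely generated projective $R$-module, and it acts on $R$ through $\theta$. Since $a^{-1}(Z)=G\times\{s\}$, the ideal $\fm$ is stable under $L$, and $L/\fm L=\mf g^z$.

The group $M$ acts freely on $G\times S$ by $(g,y)m=(gm,m^{-1}y)$. This action commutes with $G$ and preserves $a$. It therefore gives an action of $M$ on $L$ and an embedding $\Lie M\subset L$.

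\begin{defn}\label{def-module}
An \emph{$(L,M)$-module} is an $R$-module $N$ with a rational action of $M$ and a Lie algebra action of $L$ such that:
\begin{enumerate}
\item $(fD)n=f(Dn)$ and $D(fn)=D(f)n+fDn$ for $f\in R$, $D\in L$, $n\in N$.
\item The maps $R\otimes N\to N$ and $L\otimes N\to N$ are $M$-equivariant.
\item The derivative of the action of $M$ is the action of $\Lie M\subset L$.
\end{enumerate}
\end{defn}

Let $P=(G\times S)/M$. This scheme is affine, and $a$ induces a smooth affine map $p:P\to X$.

\begin{lem}\label{lem-dict}
$(L,M)$-modules are equivalent to $G$-equivariant sheaves on $P$ with a $G$-invariant integrable connection relative to $X$.
\end{lem}

\begin{proof}
An equivariant sheaf on $G\times S$ has the form $\oh_G\otimes N$ for an $R$-module $N$. An invariant integrable connection on it, relative to $X$, is an action of $L$ satisfying (i). An action of $M$ satisfying (ii) is a descent datum along the $M$-torsor $G\times S\to P$ which preserves the connection. The connection descends exactly when $M$-invariant local sections are horizontal along the fibers of this torsor, and this is (iii).
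\end{proof}

For $\mc F\in\QCoh^G(X)$, the sheaf $p^*\mc F$ has a canonical connection relative to $X$. The corresponding $(L,M)$-module is
\[
\Phi\mc F=\Gamma(S,\iota^*\mc F).
\]
The functor $\Phi$ is exact, because $a$ is flat, and it commutes with colimits. If $\mc F$ is a sheaf on $Z$, then $\Phi\mc F$ is its fiber at $z$ with the usual actions of $\mf g^z$ and $M$. If $W$ is a $G$-module, then
\begin{equation}\label{eq-W}
\Phi(W\otimes\oh_X)=W\otimes R,\qquad(\theta+\xi)w=\theta(w)+\xi w .
\end{equation}

\section{Equivariant sheaves around a closed orbit}\label{sec-glue}

\subsection{Overview}

The map $U\sqcup P\to X$ is a smooth cover. A relative connection on $P$ is only the infinitesimal part of a descent datum, and most $(L,M)$-modules do not come from $X$. We show that a module which comes from $U$ away from $s$ does come from $X$, subject to one condition on its socle.

An $R$-module is \emph{torsion} if each element is killed by a power of $\fm$. We write $N[\fm^i]$ for the submodule of $N$ killed by $\fm^i$. If $N$ is an $(L,M)$-module, so is $N[\fm^i]$, and $N[\fm]$ is a $(\mf g^z,M)$-module. Recall that a $(\mf g^z,M)$-module is a $G^z$-module if and only if $\mf u$ acts on it \emph{locally nilpotently}, meaning that each vector is killed by all sufficiently long products of elements of $\mf u$.

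\subsection{Torsion modules}

\begin{lem}\label{lem-ext}
Let $\mc G,\mc T\in\QCoh^G(X)$, and assume that $\mc T|_U=0$.
\begin{enumerate}
\item The map $\Hom(\mc G,\mc T)\to\Hom(\Phi\mc G,\Phi\mc T)$ is bijective.
\item Every extension $0\to\Phi\mc T\to N\to\Phi\mc G\to0$ of $(L,M)$-modules is obtained by applying $\Phi$ to an extension of $\mc G$ by $\mc T$.
\end{enumerate}
\end{lem}

\begin{proof}
For an $(L,M)$-module $N$, let $\DR(N)$ be the direct image under $p$ of the relative de Rham complex given by Lemma~\ref{lem-dict}. It is a complex in $\QCoh^G(X)$. Because $p$ is smooth and affine, its terms are exact functors of $N$ which commute with directed unions. Let $\Psi^iN$ be its cohomology sheaves. Then $\Psi^0$ takes horizontal sections, so it is right adjoint to $\Phi$.

We claim that $\mc T\to\DR(\Phi\mc T)$ is a quasi-isomorphism. Filtering $\mc T$ by the annihilators of the powers of $\mc I$, we may assume that $\mc T$ is a sheaf on $Z$. Over $Z$, the map $p$ is $G/M\to G/G^z$. After the faithfully flat base change $G\to Z$ it becomes the projection $G\times(G^z/M)\to G$. Since $G^z/M$ is an affine space, the claim follows from the algebraic Poincar\'e lemma.

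Thus $\Psi^0\Phi\mc T=\mc T$, which gives (i). Also $\Psi^1\Phi\mc T=0$. In the situation of (ii) we therefore have an exact sequence
\[
0\to\mc T\to\Psi^0N\to\Psi^0\Phi\mc G\to0 .
\]
Pull it back along $\mc G\to\Psi^0\Phi\mc G$ to get an extension $\mc F$ of $\mc G$ by $\mc T$. The map $\mc F\to\Psi^0N$ is adjoint to a map of extensions $\Phi\mc F\to N$, which must be an isomorphism.
\end{proof}

Call a torsion $(L,M)$-module \emph{integrable} if it is isomorphic to $\Phi\mc T$ with $\mc T|_U=0$.

\begin{lem}\label{lem-int}
A torsion $(L,M)$-module $T$ is integrable in each of the following cases:
\begin{enumerate}
\item $\mf u$ acts locally nilpotently on $T[\fm]$.
\item $T$ is a quotient of $\Phi\mc G$ for some $\mc G\in\QCoh^G(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $G^z$-module is integrable, and a $(\mf g^z,M)$-subquotient of a $G^z$-module is a $G^z$-module. By Lemma~\ref{lem-ext}, integrable modules are closed under extensions and directed unions.

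In case (i), $T$ is the union of the $T[\fm^i]$. Multiplication embeds $T[\fm^{i+1}]/T[\fm^i]$ in $\Hom_k(\fm^i/\fm^{i+1},T[\fm])$, compatibly with $\mf g^z$ and $M$. The target is a $G^z$-module, because $\fm^i/\fm^{i+1}=\Phi(\mc I^i/\mc I^{i+1})$ is one.

In case (ii), $\mc G$ is the directed union of its coherent equivariant subsheaves, so we may assume it is coherent. Then a power of $\fm$ kills $T$, and $\fm^iT/\fm^{i+1}T$ is a quotient of the $G^z$-module $\Phi(\mc I^i\mc G/\mc I^{i+1}\mc G)$.
\end{proof}

\subsection{The gluing theorem}

For $\mc E\in\QCoh^G(U)$, flat base change gives $\Phi(j_*\mc E)=\Gamma(S^\circ,\iota^*\mc E)$.

\begin{theorem}\label{thm-glue}
Let $Z$ be a closed orbit in a $G$-scheme $X$. Consider the category of triples $(\mc E,N,\alpha)$ as follows:
\begin{itemize}
\item $\mc E$ is an equivariant sheaf on $U=X\smallsetminus Z$.
\item $N$ is an $(L,M)$-module such that $\mf u$ acts locally nilpotently on $N[\fm]$.
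\item $\alpha:N\to\Phi(j_*\mc E)$ is a map of $(L,M)$-modules with torsion kernel and cokernel.
\end{itemize}
Morphisms are pairs of maps compatible with $\alpha$. Then $\mc F\mapsto(\mc F|_U,\Phi\mc F,\mathrm{restriction})$ is an equivalence from $\QCoh^G(X)$ to this category. The sheaf $\mc F$ is coherent, or a vector bundle, if and only if $\mc E$ and $N$ both are.
\end{theorem}

\begin{proof}
By flatness, $(\Phi\mc F)[\fm]$ comes from the subsheaf of $\mc F$ killed by $\mc I$. So it is a $G^z$-module, and the functor is well defined. Since $U\sqcup P\to X$ is a smooth cover, the functor is faithful and detects isomorphisms, and the last sentence of the theorem holds. Next we prove:
\begin{itemize}
\item[$(*)$] Let $\mc E\subset\mc F|_U$ be an equivariant subsheaf, and let $N\subset\Phi\mc F$ be an $(L,M)$-submodule which agrees with $\iota^*\mc E$ on $S^\circ$. Then some equivariant subsheaf $\mc F_0\subset\mc F$ satisfies $\mc F_0|_U=\mc E$ and $\Phi\mc F_0=N$.
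\end{itemize}
Let $\mc G\subset\mc F$ be the preimage of $j_*\mc E\subset j_*j^*\mc F$. Then $N\subset\Phi\mc G$, with torsion quotient. By Lemma~\ref{lem-int}(ii) the quotient is $\Phi\mc T$ with $\mc T|_U=0$. By Lemma~\ref{lem-ext}(i) the quotient map comes from a map $\mc G\to\mc T$. Its kernel is the required $\mc F_0$.

For fullness, take a morphism between the triples of $\mc F_1$ and $\mc F_2$. By $(*)$, its graph comes from a subsheaf $\mc F_0\subset\mc F_1\oplus\mc F_2$. The projection $\mc F_0\to\mc F_1$ is an isomorphism, because it is one on triples. So $\mc F_0$ is the graph of the desired map.

Finally, let $(\mc E,N,\alpha)$ be a triple. By $(*)$, the image of $\alpha$ is $\Phi\mc G$ for a subsheaf $\mc G\subset j_*\mc E$ with $\mc G|_U=\mc E$. The kernel of $\alpha$ is integrable by Lemma~\ref{lem-int}(i). Now Lemma~\ref{lem-ext}(ii) gives a sheaf whose triple is $(\mc E,N,\alpha)$.
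\end{proof}

\begin{rmk}
Suppose $U=Gu\simeq G/H$ is an orbit. Then $\mc E$ is an $H$-module $V$, and
\[
\Phi(j_*\mc E)=(V\otimes\oh(Q))^H,\qquad Q=\{(y,g)\in S\times G:\iota(y)=gu\}.
\]
So the theorem describes all equivariant sheaves on any variety with two orbits in terms of modules. If $X$ has finitely many orbits, we add them one at a time, in order of decreasing dimension. The description is then recursive, since each $\alpha$ refers to the sheaf built in the earlier steps. Only in codimension one will we reduce it to finite-dimensional linear algebra.
\end{rmk}

Let $\widehat R$ be the $\fm$-adic completion of $R$. Elements of $L$ and $M$ act on $\widehat R$, hence on $N\otimes_R\widehat R$ for any $(L,M)$-module $N$.

\begin{cor}\label{cor-tf}
Equivariant sheaves on $X$ with no nonzero local sections supported on $Z$ are equivalent to pairs $(\mc E,\Lambda)$, where $\mc E\in\QCoh^G(U)$ and
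\[
\Lambda\subset\Phi(j_*\mc E)\otimes_R\widehat R
\]
is an $\widehat R$-submodule with torsion quotient, stable under $L$ and $M$. Coherent sheaves correspond to coherent $\mc E$ and finitely generated $\Lambda$. Vector bundles correspond to vector bundles $\mc E$ and free $\Lambda$ of finite rank.
\end{cor}

\begin{proof}
These are the sheaves for which $\alpha$ is injective. In that case $N[\fm]=0$, so the condition on $\mf u$ is empty. Put $N'=\Phi(j_*\mc E)$. Torsion modules over $R$ and over $\widehat R$ are the same thing, so $N'$ and $N'\otimes\widehat R$ have the same torsion quotients. Hence $N\mapsto N\otimes\widehat R$ is a bijection between submodules with torsion quotient, and its inverse takes the preimage in $N'$. Both directions preserve stability under $L$ and $M$. Finiteness and local freeness can be checked on the flat cover $S^\circ\sqcup\Spec\widehat R$ of $S$.
\end{proof}

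\section{Equivariant sheaves on smooth simple chains}\label{sec-main}

\subsection{Overview}

Now let $X=U\cup Z$ be a smooth simple chain. Fix $u\in U$ with stabilizer $H$. Let $\chi:G^z\to\gm$ be the character of the normal line at $z$.

A slice is smooth, because $a$ is. Replacing it by the component through $s$, we may take $S$ to be a connected smooth curve. Choose an $M$-eigenvector $t\in\fm$ which generates $\fm/\fm^2$, and put
\[
\oh=\widehat R=k\ps t,\qquad K=k\ls t .
\]
The slice gives an arc $\ell\in X(\oh)$ which is transverse to $Z$ and satisfies $m\ell(t)=\ell(\chi(m)t)$ for $m\in M$. To make Corollary~\ref{cor-tf} explicit, we lift $\ell$ to $G$ in such a way that $M$ acts through constant elements of $H$.

\subsection{Lifting the arc}

\begin{lem}\label{lem-lift}
There are an integer $e\ge1$, an element $\lambda\in G(k\ls\tau)$ where $\tau^e=t$, and a homomorphism
\[
\rho:\wM=\{(m,x)\in M\times\gm:\chi(m)=x^e\}\longrightarrow H
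\]
such that $\lambda(\tau)u=\ell(t)$ and $m\lambda(\tau)=\lambda(x\tau)\rho(m,x)$ for all $(m,x)\in\wM$.
\end{lem}

\begin{proof}
The choice of $u$ does not matter: if it is replaced by $gu$, we replace $\lambda$ by $\lambda g^{-1}$ and conjugate $\rho$. The group $M_0=\ker(\chi|_M)$ acts trivially on $R\subset\oh$, so it fixes $\iota(S)$ pointwise.

Suppose first that $\chi$ is surjective. Then it is nontrivial on the central torus of $M^\circ$. Take a cocharacter of this torus which pairs positively with $\chi$, and multiply its conjugates under $M/M^\circ$. We get a central cocharacter $\gamma$ of $M$ with $\chi(\gamma(x))=x^e$ and $e>0$. The ring $R\subset k\ps t$ is spanned by eigenvectors of $\gamma$, so $R=k[t]$. We take
\begin{equation}\label{eq-fast}
u=\iota(1),\qquad\lambda=\gamma(\tau),\qquad\rho(m,x)=\gamma(x)^{-1}m\in M_0 .
\end{equation}

Now suppose that $\chi(M)=\mu_d$. Take $u\in\iota(S^\circ)$, so that $M_0\subset H$. Let $J$ be the identity component of the centralizer of $M_0$ in $G$. Because $M_0$ is reductive, the fixed locus $U^{M_0}$ is smooth, and $\Lie J=\mf g^{M_0}$ surjects onto each of its tangent spaces. So its connected components are $J$-orbits, and $\iota(S^\circ)\subset Ju$. Choose $\lambda_0\in J(\overline K)$ with $\lambda_0u=\ell$, where $\overline K$ is the field of Puiseux series.

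Let $\phi$ be a topological generator of the Galois group of $\overline K$ over $K_0=k\ls{t^d}$. Each component of an algebraic group contains an element of finite order \cite[Lemme 5.11]{BS}. So we can choose $m_1\in M$ of finite order with $\phi(t)=\chi(m_1)t$. Then $\phi(\ell)=m_1\ell$, and $m_1$ normalizes $J$. Hence
\[
h_0=\phi(\lambda_0)^{-1}m_1\lambda_0
\]
is a $\overline K$-point of the algebraic group $H_1=H\cap J\langle m_1\rangle$. Note that $H_1^\circ\subset J$. Choose $h_1\in H_1(k)$ of finite order in the same component as $h_0$. The semilinear map $\lambda\mapsto m_1^{-1}\phi(\lambda)h_1$ sends $\lambda_0h$ to $\lambda_0h_0^{-1}\phi(h)h_1$, so it preserves the coset $\lambda_0H_1^\circ$. As $m_1$ and $h_1$ have finite order, this map defines a continuous Galois action. The coset thus descends to a torsor over $K_0$ under the form of $H_1^\circ$ defined by $h\mapsto h_1^{-1}\phi(h)h_1$.

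By Steinberg's theorem \cite[Theorem 1.9]{St}, a torsor under a connected linear group over a perfect field of cohomological dimension at most one has a rational point. This applies to $K_0$. We obtain $\lambda\in J(k\ls\tau)$, for some $e$, with
\[
\lambda u=\ell,\qquad m_1\lambda(\tau)=\lambda(x_1\tau)h_1 .
\]
Here $x_1=\phi(\tau)/\tau$ is a primitive $de$-th root of unity. The pairs $(m,x)\in\wM$ for which $\rho(m,x)=\lambda(x\tau)^{-1}m\lambda(\tau)$ lies in $H(k)$ form a subgroup, on which $\rho$ is a homomorphism. This subgroup contains $(m_1,x_1)$. It contains $M_0\times\{1\}$, where $\rho$ is the inclusion, because $\lambda$ centralizes $M_0$. These elements generate $\wM$. Finally, $\rho$ is algebraic because $M_0$ has finite index in $\wM$.
\end{proof}

\subsection{Boundary data}\label{ss-data}

The definitions in this subsection involve only $H$. Let $\wM\subset H\times\gm$ be a reductive subgroup, and let $C\subset\wM$ be a central subgroup which projects isomorphically onto some $\mu_e\subset\gm$. Put $M=\wM/C$ and $t=\tau^e$. Let $\chi$ be the character $(h,x)\mapsto x^e$ of $M$.

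For an $H$-module $V$, the group $\wM$ acts on $V\otimes k\ls\tau$ by
\begin{equation}\label{eq-act}
((h,x)v)(\tau)=h\,v(x^{-1}\tau).
\end{equation}
Let $V_C$ be the space of $C$-invariants. By Galois descent it is a $K$-form of $V\otimes k\ls\tau$. The group $M$ acts on it, and so does the Lie algebra of differential operators
\[
\mf A=K\partial_t\oplus\mf h_C .
\]
The group $M$ acts on $\mf A$ by conjugation. Differentiating \eqref{eq-act} gives an embedding $\Lie M\subset\mf A$, namely $(\eta,c)\mapsto\eta-ce\,t\partial_t$. A \emph{lattice} in a finite-dimensional $K$-vector space is the $\oh$-span of a basis.

\begin{defn}\label{def-datum}
A \emph{boundary datum} for $H$ is a triple $\Delta=(\wM,C,\fL)$, where $\wM$ and $C$ are as above and $\fL\subset t\oh\partial_t\oplus\mf h_C$ is an $M$-stable lattice in $\mf A$ which is closed under the bracket. We require that there be an $M$-stable Lie ideal $\fN\subset\fL$ with the following properties:
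\begin{enumerate}
\item $\fL=\Lie M+\fN$, and $t\fL\subset\fN\subset t^2\oh\partial_t\oplus\mf h_C$.
\item There are a faithful finite-dimensional $H$-module $W$ and a lattice $\Lambda\subset W_C$, stable under $M$ and $\fL$, such that each element of $\fN$ is nilpotent on $\Lambda/t\Lambda$.
\end{enumerate}
\end{defn}

Such a lattice $\fL$ has an $\oh$-basis
\begin{equation}\label{eq-basis}
\delta=t^{r+1}\partial_t+\eta_0,\qquad\eta_1,\dots,\eta_{\dim H},
\end{equation}
with $r\ge0$ and $\eta_i\in\mf h_C$. Truncating at a high order, we may take all the $\eta_i$ to be Laurent polynomials in $\tau$.

\subsection{The boundary datum of a chain}

In the situation of Lemma~\ref{lem-lift}, the map $(m,x)\mapsto(\rho(m,x),x)$ embeds $\wM$ in $H\times\gm$. Let $C$ be the image of $\{1\}\times\mu_e$. Then $\wM/C=M$, and
\begin{equation}\label{eq-C}
\lambda(x\tau)h=\lambda(\tau)\quad\text{for }(h,x)\in C.
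\end{equation}
Write $\lambda(f\partial_t+\eta)\lambda^{-1}=f\partial_t+\Ad_\lambda\eta-f(\partial_t\lambda)\lambda^{-1}$, and define
\[
\fL_\lambda=\{D\in\mf A\ :\ \lambda D\lambda^{-1}\in\oh\partial_t\oplus\mf g\ps t\}.
\]
The next lemma uses only \eqref{eq-C} and the fact that $\ell=\lambda u$ is an arc through $z$ transverse to $Z$.

\begin{lem}\label{lem-L}
The map $D\mapsto\lambda D\lambda^{-1}=f\partial_t+\xi$ fits into an exact sequence
\begin{equation}\label{eq-seq}
0\to\fL_\lambda\to\oh\partial_t\oplus\mf g\ps t\to\ell^*T_X\to0,
\end{equation}
in which the last map is $f\partial_t+\xi\mapsto f\ell'+\xi\cdot\ell$. Consequently $\fL_\lambda$ is a lattice in $\mf A$, and $D\mapsto\xi(0)$ induces an isomorphism of Lie algebras $\fL_\lambda/t\fL_\lambda\simeq\mf g^z$. Moreover $f\equiv-d\chi(\xi(0))\,t\pmod{t^2}$.
\end{lem}

\begin{proof}
The last map is surjective by transversality. Since $\ell=\lambda u$, the element $f\partial_t+\xi$ lies in its kernel if and only if $f\lambda^{-1}\partial_t\lambda+\Ad_\lambda^{-1}\xi$ takes values in $\mf h$. This series is $C$-invariant by \eqref{eq-C}, so the sequence is exact. Hence $\fL_\lambda$ is free of rank $1+\dim H$. Reducing \eqref{eq-seq} modulo $t$ and using transversality gives $f(0)=0$ and the isomorphism with $\mf g^z$. For the congruence, apply the differential of a local equation of $Z$ to $f\ell'+\xi\cdot\ell=0$.
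\end{proof}

\begin{cor}\label{cor-datum}
The triple $\Delta_X=(\wM,C,\fL_\lambda)$ is a boundary datum. Its integer $r+1$ is the length, at a generic point of $Z$, of the cokernel of $\mf g\otimes\oh_X\to T_X$. The chain is fastened if and only if $r=0$.
\end{cor}

\begin{proof}
For a $G$-module $W$, multiplication by $\lambda$ identifies $W_C$ with $W\otimes K$, and it turns the action of $m$ into $w(t)\mapsto m\,w(\chi(m)^{-1}t)$. So $\fL_\lambda$ is an $M$-stable subalgebra containing $\Lie M$. The map $\fL_\lambda\to\mf g^z$ is $M$-equivariant and is the identity on $\Lie M$. Let $\fN$ be the preimage of $\mf u$. Then (i) follows from Lemma~\ref{lem-L}. For (ii), take a faithful finite-dimensional $G$-module $W$ and $\Lambda=\lambda^{-1}W\ps t$.

By \eqref{eq-seq}, the cokernel of $\mf g\ps t\to\ell^*T_X$ is $\oh/t^{r+1}$. This gives the length, since $a$ is smooth. By the congruence in Lemma~\ref{lem-L}, $r=0$ if and only if $d\chi\ne0$.
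\end{proof}

The datum $\Delta_X$ depends on our choices, but $r$ does not.

\subsection{The main result}

\begin{defn}
For a boundary datum $\Delta=(\wM,C,\fL)$, let $\mc C(\Delta)$ be the category of pairs $(V,\Lambda)$ as follows:
\begin{itemize}
\item $V$ is an $H$-module.
\item $\Lambda\subset V_C$ is an $\oh$-submodule with $K\Lambda=V_C$, which is stable under $M$ and under the operators \eqref{eq-basis}.
\end{itemize}
A morphism $(V,\Lambda)\to(V',\Lambda')$ is an $H$-linear map $V\to V'$ which carries $\Lambda$ into $\Lambda'$.
\end{defn}

\begin{theorem}\label{thm-main}
Let $X$ be any smooth simple chain, fastened or not. Then $\mc F\mapsto(\mc F|_u,\ell^*\mc F)$ is an equivalence from the category of torsion-free equivariant sheaves on $X$ to $\mc C(\Delta_X)$:
\[
\QCoh^G_{\mathrm{tf}}(X)\simeq\mc C(\Delta_X).
\]
Vector bundles correspond to the pairs in which $V$ is finite-dimensional and $\Lambda$ is a lattice.
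\end{theorem}

\begin{proof}
An equivariant sheaf on $U$ has the form $\mc E=G\times^HV$, and it is flat. So an equivariant sheaf on $X$ is torsion-free exactly when it has no local sections supported on $Z$. By Corollary~\ref{cor-tf}, it suffices to identify $\Phi(j_*\mc E)\otimes_R\oh$ with $V_C$, compatibly with the actions.

This module is the space of sections of $\mc E$ along $\ell:\Spec K\to U$. Over $k\ls\tau$, a section can be written uniquely as $[\lambda(\tau),v(\tau)]$ with $v\in V\otimes k\ls\tau$. By Lemma~\ref{lem-lift}, the element $(m,x)\in\wM$ sends it to
\[
[m\lambda(x^{-1}\tau),v(x^{-1}\tau)]=[\lambda(\tau),\rho(m,x)v(x^{-1}\tau)].
\]
This is the action \eqref{eq-act}. The subgroup $C$ acts as the Galois group of $k\ls\tau$ over $K$. So the sections over $K$ form the space $V_C$, with its given action of $M$.

By \eqref{eq-L} and \eqref{eq-seq}, we have $L\otimes_R\oh=\lambda\fL_\lambda\lambda^{-1}$. It remains to check that $\lambda D\lambda^{-1}$ sends $[\lambda,v]$ to $[\lambda,Dv]$. If $V$ is a $G$-module, then $[\lambda,v]$ is the $V$-valued function $\lambda v$, and this follows from \eqref{eq-W}. Both actions are functorial in $V$. Every $H$-module embeds in a sum of copies of $\oh(H)$, so it is a subquotient of a $G$-module. The formula therefore holds in general.
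\end{proof}

\begin{rmk}\label{rmk-poly}
Power series are only a convenience. The proof of Corollary~\ref{cor-tf}, with $k[t]$ in place of $R$, shows that we may replace $\Lambda$ by the $k[t]$-module $\Lambda\cap V[\tau^{\pm1}]$, provided that the $\eta_i$ are Laurent polynomials. The action of $M$ is then rational. Since $\Lie M\subset\fL$, stability under $M$ need only be tested on one element of each component. So the theorem imposes finitely many conditions on $\Lambda$.
\end{rmk}

\section{Filtrations and moduli}

In this section $X$ is a smooth simple chain.

\subsection{The fastened case}

Assume that $X$ is fastened, and make the choices \eqref{eq-fast}. Let $\mf g(i)$ be the weight spaces of $\gamma$. For an $H$-module $V$ and $i\in\BZ$, put
\[
V_i=\{v\in V:\gamma(x)v=x^iv\text{ for }x\in\mu_e\},\qquad
\mf h^i=\mf h\cap\bigoplus_{q\ge0}\mf g(i+qe).
\]

\begin{cor}\label{cor-fast}
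If $X$ is fastened, then $\QCoh^G_{\mathrm{tf}}(X)$ is equivalent to the category of $H$-modules $V$ with $M_0$-stable subspaces $F^i\subset V_i$ such that
\[
F^{i+e}\subset F^i,\qquad\bigcup_{q\in\BZ}F^{i+qe}=V_i,\qquad\mf h^iF^{i'}\subset F^{i+i'} .
\]
\end{cor}

\begin{proof}
Here $\wM=M_0\times\gm$, and $C$ consists of the pairs $(\gamma(x)^{-1},x)$ with $x\in\mu_e$. Stability under $\gm$ means that $\Lambda\cap V[\tau^{\pm1}]=\bigoplus_i\tau^{-i}F^i$ for subspaces $F^i\subset V_i$. The first two conditions say that this is a $k[t]$-module which spans $V_C$ over $K$. The third is stability under $\fL_\lambda$, which is generated by $t\partial_t\in\Lie M+\sum_i\oh\tau^{-i}\mf h^i$ and the spaces $\tau^{-i}\mf h^i$.
\end{proof}

This is a filtered description of the category in \cite[Theorem 3.7.2]{MT}. The Hopf algebra has been replaced by a finite-dimensional filtered Lie algebra, as in \cite{AP}.

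\subsection{Filtrations do not suffice}

\begin{prop}\label{prop-sharp}
The following are equivalent:
\begin{enumerate}
\item $X$ is fastened.
\item Every equivariant vector bundle on $X$ whose fiber at $u$ is a trivial $H$-module is a direct sum of equivariant line bundles.
\item For every equivariant vector bundle $\mc F$, there is a family of subspaces of $V=\mc F|_u$ such that the endomorphisms of $\mc F$ are exactly the $H$-endomorphisms of $V$ preserving each subspace.
\end{enumerate}
\end{prop}

\begin{proof}
Corollary~\ref{cor-fast} shows that (i) implies (ii) and (iii). Suppose that $X$ is not fastened, so that $r\ge1$ and $\chi(M)=\mu_d$ for some $d$. Let $V=kv_1\oplus kv_2$ be a trivial $H$-module. Then $V_C=V\otimes K$, and the lattice
\[
\Lambda=\oh\,t^{1-d}v_1\oplus\oh\,(v_2+t^{-d}v_1)
\]
is stable under $t^2\partial_t$ and $\mu_d$. So it defines a bundle $\mc F$. A constant matrix $(c_{ij})$ sends the second generator to $(c_{11}t^{-d}+c_{12})v_1+(c_{21}t^{-d}+c_{22})v_2$. This lies in $\Lambda$ if and only if $c_{21}=0$ and $c_{11}=c_{22}$, and such a matrix does preserve $\Lambda$. Hence the endomorphism algebra of $\mc F$ is $k[\epsilon]/\epsilon^2$, and (ii) fails. The only subspaces invariant under this algebra are $0$, $kv_1$ and $V$. They are preserved by all upper triangular matrices, so (iii) fails too.
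\end{proof}

\subsection{The space of extensions}

Let $V$ be an $H$-module of dimension $n$. By Theorem~\ref{thm-main}, the extensions of $G\times^HV$ to an equivariant vector bundle on $X$ form the set $Y_V$ of stable lattices in $V_C\simeq K^n$. Let $\Gr_b$ be the projective variety of lattices between $t^b\oh^n$ and $t^{-b}\oh^n$. Then $Y_V\cap\Gr_b$ is closed, and we put $\dim Y_V=\sup_b\dim(Y_V\cap\Gr_b)$.

The lattices stable under $\delta$ form a deformed affine Springer fiber in the sense of Frenkel and Zhu \cite{FZ}. They showed that such spaces are finite-dimensional, by an estimate on tangent spaces which here reads $(r+1)n^2$. A degeneration gives the sharp bound.

\begin{theorem}\label{thm-dim}
We have $\dim Y_V\le(r+1)\binom n2$. Equality holds if $V$ is a trivial $H$-module and $\chi$ is either trivial or surjective.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.4.10]{Katz}, every connection on $K^n$ comes from an algebraic connection on $\gm$ with a regular singularity at $t=\infty$. Vector bundles on $\Spec k[t^{-1}]$ are trivial. So in a suitable basis of $V_C$ we have $\delta=t^r\nabla_1$, where
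\[
\nabla_c=t\partial_t+A_0+cA_1t^{-1}+\dots+c^qA_qt^{-q}
\]
for constant matrices $A_i$, with $A_0$ upper triangular. The pairs $(c,\Lambda)$ with $t^r\nabla_c\Lambda\subset\Lambda$ form a closed subset of $\BA^1\times\Gr_b$. Its fibers over $c\neq0$ are isomorphic to one another, by rescaling $t$. Fiber dimension is upper semicontinuous for a proper map. It therefore suffices to bound the space of lattices stable under $D=t^r\nabla_0$.

We use induction on $n$. Let $v_1$ be the first basis vector. Fix $i\in\BZ$, and consider the locally closed set on which $\Lambda\cap Kv_1=t^i\oh v_1$. Send $\Lambda$ to its image $\overline\Lambda$ in $K^n/Kv_1$, which is again stable. Two stable lattices with the same image differ by an element of
\begin{equation}\label{eq-ker}
\ker\big(D\text{ acting on }\Hom_\oh(\overline\Lambda,Kv_1/t^i\oh v_1)\big).
\end{equation}
Since $A_0$ is triangular, this space of homomorphisms has a $D$-stable filtration with $n-1$ quotients. Each quotient has the form $K/t^l\oh$, with $D$ acting as $t^r(t\partial_t+\nu)$ for some $\nu\in k$. The kernel on such a quotient is spanned by $t^{l-r},\dots,t^{l-1}$ and possibly $t^{-\nu}$. So \eqref{eq-ker} has dimension at most $(r+1)(n-1)$, and the bound follows.

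Under the hypotheses of the second assertion, $Y_V$ consists of all lattices in $K^n$ stable under $t^{r+1}\partial_t$. Each fiber above is then nonempty, since it contains $t^i\oh v_1\oplus\overline\Lambda$. Put $Q=t^i\overline\Lambda{}^\vee\subset K^{n-1}$. The space \eqref{eq-ker} is
\[
\{f\in K^{n-1}:\partial_tf\in t^{-r-1}Q\}/Q .
\]
Let $\overline\Lambda$ range over a bounded family of maximal dimension, and take $i$ so large that $t^{-r-1}Q\subset\oh^{n-1}$ throughout. The numerator is then the preimage of $t^{-r-1}Q$ under the surjection $\partial_t:\oh^{n-1}\to\oh^{n-1}$. So it has the same codimension in $\oh^{n-1}$ as $t^{-r-1}Q$. Thus every fiber has dimension exactly $(r+1)(n-1)$, and equality follows by induction.
\end{proof}

\section{Realizing boundary data}\label{sec-real}

Fix a group $H$ and a boundary datum $\Delta=(\wM,C,\fL)$, with its ideal $\fN$. Call a pair $(W,\Lambda)$ as in Definition~\ref{def-datum}(ii) a \emph{test pair}. Each test pair gives a chain, whose boundary datum may be larger than $\Delta$. We then enlarge the test pair until the two agree.

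\subsection{The chain of a test pair}

Let $(W,\Lambda)$ be a test pair. The map $\Lambda\cap W[\tau^{\pm1}]\to\Lambda/t\Lambda$ is a surjection of rational $M$-modules. Choose an equivariant splitting, and identify the vector spaces $\Lambda/t\Lambda$ and $W$. This gives a representation $\beta_1:M\to\GL(W)$. The splitting is a matrix $\lambda_1^{-1}$, with $\lambda_1\in\GL(W)(k(\tau))$ and $\Lambda=\lambda_1^{-1}W\ps t$. Put
\[
G=\GL(W)\times\gm,\qquad\lambda=(\lambda_1,t),\qquad\beta=(\beta_1,\chi),
\]
and embed $H$ in the first factor of $G$. Equivariance of the splitting says that
\begin{equation}\label{eq-beta}
\beta(m)\lambda(\tau)=\lambda(x\tau)h\qquad\text{whenever }(h,x)\in\wM\text{ lifts }m\in M.
\end{equation}
The map $\beta$ is injective. Indeed, if $\beta(m)=1$ then $m$ has a lift with $x=1$, and \eqref{eq-beta} forces $h=1$. Taking $(h,x)\in C$ in \eqref{eq-beta} shows that $\ell=\lambda H$ is a $k(t)$-point of $U=G/H$.

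\begin{lem}\label{lem-chain}
There is a smooth simple chain $X=U\cup Z$ in which $\ell$ extends over $t=0$ and meets $Z$ transversely there.
\end{lem}

\begin{proof}
The rational map $G\times\BA^1\dashrightarrow U$ given by $(g,t)\mapsto g\ell(t)$ is dominant. Restrict the order of vanishing along $G\times\{0\}$ to a valuation $v$ of $k(U)$. The projection $y:U\to\gm$ has $v(y)=1$, so $v$ is nontrivial. The extension of residue fields has transcendence degree at most that of $k(G\times\BA^1)$ over $k(U)$. Hence the residue field of $v$ has transcendence degree $\dim U-1$, so $v$ is divisorial.

On any projective equivariant completion of $U$, the center of $v$ is the closure of the orbit of $\ell(0)$. It is disjoint from $U$, since $v(y)\neq0$. Blowing it up gives another such completion. By Zariski's lemma \cite[Lemma 2.45]{KM}, after finitely many blow-ups of its centers, the center of a divisorial valuation is a divisor at whose generic point the variety is smooth. At that stage put $Z=G\ell(0)$. The set $X=U\cup Z$ is open, because the other boundary components are $G$-stable and do not contain $Z$. It is smooth by homogeneity. Finally,
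\[
1=\operatorname{ord}_t\,y(\ell(t))=\operatorname{ord}_Z(y)\cdot(\ell\cdot Z),
\]
so the intersection multiplicity $\ell\cdot Z$ at $t=0$ is one.
\end{proof}

Let $z=\ell(0)$. By \eqref{eq-beta}, $\beta(M)$ fixes $z$. Let $S\subset\BA^1$ be the open set consisting of $0$ and the points which $\ell$ maps to $U$. It is $M$-stable, and $G\times S\to X$ is smooth by transversality. From the two components of $\lambda$ we read off
\begin{equation}\label{eq-stab}
\fL_\lambda=\{D\in t\oh\partial_t\oplus\mf h_C:D\Lambda\subset\Lambda\}\ \supset\ \fL .
\end{equation}
The surjection $\fL_\lambda\to\mf g^z$ of Lemma~\ref{lem-L} sends $D=f\partial_t+\eta$ to $(D|_{\Lambda/t\Lambda},-f'(0))$. On $\Lie M$ it is $d\beta$. The image $\mf n$ of $\fN$ is a Lie algebra of nilpotent elements, normalized by $\beta(M)$. Therefore
\[
B=\beta(M)\ltimes\exp(\mf n)
\]
is a closed subgroup of $G^z$, and its Lie algebra $\mf b$ is the image of $\fL$.

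\begin{lem}\label{lem-done}
If $B=G^z$, then $\Delta$ is a boundary datum of $X$.
\end{lem}

\begin{proof}
In this case $\beta(M)$ is a Levi subgroup of $G^z$, and $S$ is a slice. By \eqref{eq-beta}, the element $\lambda$ is as in Lemma~\ref{lem-lift}, and it gives back $\wM$ and $C$. Also $\fL+t\fL_\lambda=\fL_\lambda$, so $\fL=\fL_\lambda$ by Nakayama's lemma.
\end{proof}

\subsection{Enlarging a test pair}

By Chevalley's theorem, $B$ is the stabilizer of a line $E_0$ in a finite-dimensional $G$-module $E$. Define
\[
\Lambda_E=\lambda^{-1}(E_0+tE\ps t)\subset E_C,\qquad(W^+,\Lambda^+)=(W\oplus E,\Lambda\oplus\Lambda_E).
\]
We mark the objects built from this pair with a superscript $+$.

\begin{lem}\label{lem-plus}
The pair $(W^+,\Lambda^+)$ is a test pair, and $\fL_{\lambda^+}=\fL+t\fL_\lambda$. If $\fL_\lambda=\fL$, then $B^+$ is the full stabilizer of $z^+$ in $G^+$.
\end{lem}

\begin{proof}
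The lattice $\Lambda_E$ is $M$-stable by \eqref{eq-beta}. Let $D\in\fL_\lambda$, and write $\lambda D\lambda^{-1}=f\partial_t+\xi$. Then $D$ preserves $\Lambda_E$ if and only if $\xi(0)\in\mf b$, that is, if and only if $D\in\fL+t\fL_\lambda$. The space $\Lambda_E/t\Lambda_E$ is an extension of $E_0$ by $t(E/E_0)$. If $D\in\fN$, then $f'(0)=0$, so $D$ acts on both pieces through the nilpotent element $\xi(0)$. Together with \eqref{eq-stab}, this proves the first sentence.

Now assume $\fL_\lambda=\fL$. Then $\fL_{\lambda^+}=\fL$, so $B^+$ contains the identity component of the stabilizer of $z^+$. In particular it contains all unipotent elements of that stabilizer. Let $g_0\in G^+$ fix $z^+$. It suffices to show that $\beta^+(m)g_0$ is unipotent for some $m\in M$.

Since $G^+\times S^+\to X^+$ is smooth, Hensel's lemma gives $g\in G^+(\oh)$ and $\sigma\in t\oh$ with
\[
g(0)=g_0,\qquad g\,\ell^+(\sigma)=\ell^+(t).
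\]
The $\gm$-component of $g$ is $t/\sigma$, so $\sigma$ is a uniformizer. Choose a root $\sigma^{1/e}\in\tau k\ps\tau$. Then $g\lambda^+(\sigma^{1/e})=\lambda^+(\tau)h$ for some $h\in H(k\ls\tau)$. For every $H$-module $V$, define a semilinear automorphism $\pi$ of $V\otimes k\ls\tau$ by $\pi v=h\,v(\sigma^{1/e})$. For $w\in W^+\ps t$ we have
\[
\pi\big((\lambda^+)^{-1}w\big)=(\lambda^+)^{-1}g\,w(\sigma).
\]
So $\pi\Lambda^+=\Lambda^+$, and $\pi$ acts on $\Lambda^+/t\Lambda^+$ as $g_0$ does. Because $\pi$ respects the decomposition $W^+=W\oplus E$, it follows that $\pi\Lambda=\Lambda$ and $\pi\Lambda_E=\Lambda_E$.

Put $b=\lambda(\tau)h\lambda(\sigma^{1/e})^{-1}\in G(k\ls\tau)$. On any $G$-module we have $\pi(\lambda^{-1}w)=\lambda^{-1}b\,w(\sigma)$. The $\gm$-component of $b$ is the unit $t/\sigma$, so $\pi\Lambda=\Lambda$ gives $b\in G(\oh)$. Then $\pi\Lambda_E=\Lambda_E$ gives $b(0)\in B$. Choose $m\in M$ with $\beta(m)b(0)\in\exp(\mf n)$. The operator $m\pi$ then fixes $t$ modulo $t^2$. It acts on $\Lambda/t\Lambda$, on $E_0$ and on $t(E/E_0)$ through the unipotent element $\beta(m)b(0)$. Hence $\beta^+(m)g_0$ has trivial $\gm$-component and is unipotent on $\Lambda^+/t\Lambda^+$, as required.
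\end{proof}

\subsection{The list of categories}

\begin{theorem}\label{thm-real}
Every boundary datum for $H$ is a boundary datum of a smooth simple chain with open orbit $G/H$, where $G=\GL_N\times\gm$ for some $N$. Thus the categories $\QCoh^G_{\mathrm{tf}}(X)$ of smooth simple chains with generic stabilizer $H$ are, up to equivalence, exactly the categories $\mc C(\Delta)$.
\end{theorem}

\begin{proof}
Start with any test pair. By Lemma~\ref{lem-plus}, enlarging it $i$ times replaces $\fL_\lambda$ by $\fL+t^i\fL_\lambda$. This equals $\fL$ for large $i$, because $\fL$ is a lattice. After one more enlargement, Lemma~\ref{lem-done} applies. The second sentence follows from Corollary~\ref{cor-datum} and Theorem~\ref{thm-main}.
\end{proof}

\begin{ex}\label{ex-data}
Take $H=C=1$, $\wM=\mu_d$ and $\fL=\oh\,t^{r+1}\partial_t$. This is a boundary datum for all $r,d\ge1$, so all such pairs $(r,d)$ occur. The cases with $d=1$, together with $\gm$ acting on $\BA^1$, show that the bound of Theorem~\ref{thm-dim} is attained for every $r$ and $n$.

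Next take $H=\gm$, $\wM=1$ and $\fL=\oh(t^3\partial_t+t)\oplus\oh t^2$. Every choice of $\delta$ then defines an irregular connection on the standard module. So the term $\eta_0$ in \eqref{eq-basis} cannot in general be removed by a gauge transformation, even a ramified one.
\end{ex}

\section{Singular chains and an application to real groups}\label{sec-sing}

\subsection{Arbitrary chains}

A \emph{$G$-chain} \cite[Definition 2.1.1]{MT} is a reduced, pure-dimensional $G$-scheme with finitely many orbits, all of codimension at most one. Let $U$ be the union of its open orbits. For each remaining orbit $Z$ choose a slice, giving $\widehat R_Z$, $L_Z$ and $M_Z$. The slice is a reduced curve near $s$. Each of its formal branches $b$ gives a point $\ell_b\in U(k\ls{t_b})$.

\begin{cor}\label{cor-chain}
On any $G$-chain, torsion-free equivariant coherent sheaves are equivalent to the following data:
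\begin{itemize}
\item An equivariant vector bundle $\mc E$ on $U$, that is, a finite-dimensional module over the stabilizer of each open orbit.
\item For each $Z$, a finitely generated $\widehat R_Z$-submodule $\Lambda_Z\subset\bigoplus_b\ell_b^*\mc E$ with torsion quotient, stable under $L_Z$ and $M_Z$.
\end{itemize}
The sheaf is a vector bundle if and only if every $\Lambda_Z$ is free.
\end{cor}

\begin{proof}
The open sets $U\cup Z$ cover the chain and meet pairwise in $U$. Apply Corollary~\ref{cor-tf} to each of them.
\end{proof}

If $\ell_b=\lambda_bu_b$, then $D\in L_Z$ acts on the summand $\ell_b^*\mc E$ as $\lambda_b^{-1}D\lambda_b$, by the computation in the proof of Theorem~\ref{thm-main}.

\begin{cor}
Let $X$ be a normal $G$-variety with finitely many orbits, one of which, $G/H$, is dense. An equivariant reflexive sheaf on $X$ is equivalent to a finite-dimensional $H$-module together with one stable lattice, as in Theorem~\ref{thm-main}, for each orbit of codimension one.
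\end{cor}

\begin{proof}
Deleting the orbits of codimension at least two does not change the category of reflexive sheaves. What remains is a smooth chain. On it, an equivariant reflexive sheaf is locally free, since its non-free locus is invariant and has codimension at least two.
\end{proof}

\begin{ex}
Let $X$ be the variety of nonzero binary cubics with a repeated root, with $G=\SL_2$. This is the non-fastened chain of \cite[Example 2.2.4]{MT}. Here $H=1$, and $M=\mu_3$ at $z=x^3$. The plane of cubics $x^3+pxy^2+qy^3$ is transverse to the orbits. It cuts out the slice $(p,q)=(-3t^2,2t^3)$, so $R=k[t^2,t^3]$. The element $\xi=x\partial_y-\frac23p\,y\partial_x$ of $\mf g\otimes R$ moves the slice with velocity $(\dot p,\dot q)=(3q,-\frac23p^2)$, that is, $\dot t=-t^2$. Hence $L$ is generated by $t^2\partial_t+\xi$.

An equivariant vector bundle on $X$ is therefore a finite-dimensional vector space $V$ with a free $k\ps{t^2,t^3}$-submodule of $V\ls t$ of rank $\dim V$, stable under $t^2\partial_t$ and under $t\mapsto\zeta t$ for $\zeta\in\mu_3$.
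\end{ex}

\subsection{The nilpotent cone of \texorpdfstring{$Sp(4,\mathbb R)$}{Sp(4,R)}}

Let $k=\mathbb C$. The complexified maximal compact subgroup of $Sp(4,\mathbb R)$ is $G=\GL_2$. It acts on the space $\mf p$ of pairs of symmetric $2\times2$ matrices by $g(A,B)=(gAg^T,g^{-T}Bg^{-1})$. The nilpotent cone is the set where $\operatorname{tr}(AB)=\det(AB)=0$. Let $X$ be its open subset where $A\ne0$ and $B\neq0$. This chain has two open orbits, each with stabilizer $\{\pm1\}$. Its closed orbit is that of $z=(\diag(1,0),\diag(0,1))$, which is the orbit shown not to be fastened in \cite[Example 6.2.1]{MT}. A Levi subgroup of $G^z$ is $M=\{\diag(\epsilon_1,\epsilon_2):\epsilon_i=\pm1\}$. Put
\[
\widehat R=\{(f_+,f_-)\in\oh\times\oh:f_+\equiv f_-\bmod t^2\}.
\]

\begin{prop}\label{prop-sp}
Torsion-free equivariant coherent sheaves on $X$ are equivalent to triples $(V_+,V_-,\Lambda)$. Here $V_\pm$ are finite-dimensional modules over $\{\pm1\}$, and $\Lambda\subset V_+\ls t\oplus V_-\ls t$ is a finitely generated $\widehat R$-submodule with torsion quotient, stable under $(t^2\partial_t,-t^2\partial_t)$ and under the maps
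\[
(v_+(t),v_-(t))\mapsto\big(\epsilon_1\cdot v_+(\epsilon_1\epsilon_2t),\ \epsilon_2\cdot v_-(\epsilon_1\epsilon_2t)\big).
\]
The dots denote the module structures. Vector bundles correspond to free $\Lambda$.
\end{prop}

\begin{proof}
The affine subspace $A_{11}=B_{22}=1$, $A_{12}=B_{12}$ of $\mf p$ is $M$-stable. It is everywhere transverse to the orbits, as one sees by applying lower triangular matrices. Its intersection with $X$ is the slice
\[
A=\begin{pmatrix}1&t\\t&2y-t^2\end{pmatrix},\qquad
B=\begin{pmatrix}-2y-t^2&t\\t&1\end{pmatrix},\qquad y^2=t^4 .
\]
This is a tacnode, with branches $y=\pm t^2$ and completed local ring $\widehat R$. The group $M$ fixes $y$ and multiplies $t$ by $\epsilon_1\epsilon_2$. A direct computation shows that
\[
\xi=\begin{pmatrix}-t&1\\3t^2&-t\end{pmatrix}
\]
moves the slice with velocity $(\dot t,\dot y)=(2y,4t^3)$. Since $\xi(0)$ spans $\mf g^z$, the element $2y\partial_t+4t^3\partial_y-\xi$ generates $L$ near $s$. The generic stabilizers are finite, so it acts on the two branches by $\pm2t^2\partial_t$.

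It remains to find the action of $M$. On the branch $y=-t^2$, let $u_-=(A_1,B_1)$ be the point $t=1$. Then $B_1=ww^T$, where $w=(1,1)^T$ is isotropic for $A_1$. Let $\kappa$ be the isomorphism from $\gm$ to $\{g\in\SL_2:gA_1g^T=A_1\}$ with $\kappa(t)^{-T}w=tw$. Then $\lambda_-=\diag(1,t)\kappa(t)$ carries $u_-$ to the point $t$ of the branch. Since $\kappa(-1)=-1$, we get
\[
\diag(\epsilon_1,\epsilon_2)\,\lambda_-(t)=\lambda_-(\epsilon_1\epsilon_2t)\,\epsilon_2 .
\]
Exchanging $A$ with $B$ and the two coordinates with each other swaps the branches, and it swaps $\epsilon_1$ with $\epsilon_2$. So the other branch gives $\epsilon_1$. Now apply Corollary~\ref{cor-chain}.
\end{proof}

\begin{cor}
An equivariant vector bundle on $X$ on which $-1\in G$ acts by $-1$ has even rank.
\end{cor}

\begin{proof}
Otherwise its determinant is a line bundle with the same property. Let $(f_+,f_-)$ generate the corresponding $\Lambda$, and let $a_\pm$ be the order of $f_\pm$. Stability under $(t^2\partial_t,-t^2\partial_t)$ means that $(t^2f_+'/f_+,-t^2f_-'/f_-)\in\widehat R$, so $a_++a_-=0$. The element $\diag(-1,1)$ multiplies the generator by a pair of units with constant terms $-(-1)^{a_+}$ and $(-1)^{a_-}$. These must agree, so $a_++a_-$ is odd. This is a contradiction.
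\end{proof}

The constraint comes from the tangency of the two branches. Let $\widehat R'\supset\widehat R$ be the ring of the node, defined by $f_+\equiv f_-\bmod t$. If $V_\pm$ are both the sign character, then $\widehat R'\cdot(t,1)$ satisfies the conditions of Proposition~\ref{prop-sp}. So there is a torsion-free sheaf of rank one on $X$ on which $-1$ acts by $-1$, although there is no such line bundle.

\end{document}
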